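\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\xb}{\mathbf x}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Sf}{\mathfrak S}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\Merge}{Merge}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

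\title{Connected flags, Cyclic partitions, and Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mohammadi and Shokrieh on the syzygies of the toppling ideal of a graph and of its natural initial ideal. Inside the complex of cyclically ordered partitions of the vertex set we take the largest subcomplex in which all parts are connected. This subcomplex is the minimal free resolution, and the leading terms of its basis elements are connected flags. One argument shows that it is exact and that it provides Gr\"obner bases of all syzygy modules, for both ideals and over any field. The explicit differentials and the graded Betti numbers follow.
\end{abstract}

\maketitle

\section{Introduction}

Divisors on a finite graph $G$, taken up to chip-firing moves, appear in the abelian sandpile model \cite{Dhar} and in the Riemann--Roch theory of graphs \cite{BN}. Their linear equivalences are recorded by a binomial ideal $I_G$, the toppling ideal, which goes back to Cori, Rossin, and Salvy \cite{CRS}. The choice of a vertex $q$ singles out an initial ideal $\ini(I_G)$, the $G$-parking function ideal.

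\medskip

For complete graphs, minimal free resolutions of these ideals were found by Postnikov and Shapiro \cite{PS} and by Manjunath and Sturmfels \cite{ManStu}. A formula for the Betti numbers of an arbitrary graph was conjectured in \cite{PPW}. Mohammadi and Shokrieh \cite{MS} settled the general case by proving the following statements, for $I_G$ and for $\ini(I_G)$.
\begin{itemize}
\item[(1)] The connected $(k+2)$-flags of $G$, up to equivalence, index a minimal Gr\"obner basis of the $k$-th syzygy module, with prescribed leading monomials \cite[Theorem~5.3]{MS}.
\item[(2)] These Gr\"obner bases are minimal generating sets, and the differential of a flag is a signed sum over the ways of merging two of its parts \cite[Theorem~6.17]{MS}.
\item[(3)] The $\ZZ$-graded and $\Pic(G)$-graded Betti numbers count connected flags up to equivalence. So they are the same for the two ideals and for all fields \cite[Proposition~7.4]{MS}.
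\end{itemize}

\medskip

We prove all three statements (Theorem~\ref{thm:main}, Theorem~\ref{thm:diff}, and Corollary~\ref{cor:betti}). The only results we quote are the division algorithm and the graded Nakayama lemma. The cyclically ordered partitions of $V(G)$ span a complex whose differential $\partial$ unites neighboring parts. We consider
\[
F=\{z:\ \text{only partitions with connected parts occur in $z$ and in $\partial z$}\}\ .
\]
It is immediate that $F$ is a complex and that no units occur in its differential. The equations defining $F$ say that certain pairs of coefficients agree up to sign, so $F$ has an evident basis of signed sums of partitions. The leading terms of these sums are the connected flags chosen in \cite{MS}. Exactness and the Gr\"obner property then come from one way of splitting the first part of a flag (Proposition~\ref{prop:split}).

\medskip

We fix notation in \S\ref{sec:background}, and \S\ref{sec:flags} contains the combinatorics. In \S\ref{sec:syz} we construct the minimal resolutions and the Gr\"obner bases. The merging formula is derived in \S\ref{sec:diff}. The Betti numbers are read off in \S\ref{sec:betti}, which does not depend on \S\ref{sec:diff}.

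\medskip

Several proofs of all or part of the theorem are known. The one in \cite{MS} runs Schreyer's algorithm, which takes a long study of representatives of flags, and obtains minimality by following the division algorithm case by case. Independently, Manjunath, Schreyer, and Wilmes \cite{MSW} wrote down both minimal resolutions. They prove exactness for $\ini(I_G)$ with a torus action and a decomposition into complexes derived from Koszul complexes, and pass to $I_G$ through a flat family. For the monomial ideal, Dochtermann and Sanyal \cite{DS} use the graphical hyperplane arrangement, and Hopkins \cite{Hopkins} finds the total Betti numbers from the lcm-lattice. In \cite{MS2} both ideals are resolved by means of potential theory and Delaunay decompositions. As far as we know, statement (1) for higher syzygies has been proved only in \cite{MS}. The present proof needs no cell complexes, no topology, and no flat families, and it does not assume that a Gr\"obner basis of $I_G$ is known.

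\medskip

Many of the ingredients are borrowed. The orderings and leading monomials are those of \cite{MS}, and Proposition~\ref{prop:split} is a constructive counterpart of \cite[Proposition~4.25]{MS}. The complex of all cyclic partitions is due to Manjunath and Sturmfels \cite{ManStu}. O'Carroll and Planas-Vilanova \cite{OP} proved that this usually nonminimal complex is exact by tracking leading terms. Like them, we use the cancellation argument behind Schreyer's theorem (see \cite[Theorem~15.10]{Eisenbud}). The definition of $F$ imitates that of path homology \cite{GLMY}. The classes in \S\ref{sec:swaps} correspond to the source-to-sink classes of acyclic orientations, which are studied in \cite{Pretzel,DMR} and index the bases in \cite{MSW}; our winding numbers are a form of Pretzel's flow differences. Condition $(\ast)$ below is modeled on the lexicographic normal form of Anisimov and Knuth \cite{AK}. What we believe to be new is the description of the minimal resolution as the subcomplex $F$, and the short proof to which it leads.

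\section{Definitions and background}\label{sec:background}

\subsection{Graphs and divisors}

Let $G$ be a finite connected graph on $n$ vertices, with multiple edges allowed but without loops, and fix $q\in V(G)$. We write $\bar A=V(G)\setminus A$. A nonempty set of vertices is \emph{connected} if it induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them.

A \emph{divisor} is an element of $\Div(G)=\ZZ^{V(G)}$. Divisors are compared entrywise, and $E$ is \emph{effective} if $E\ge0$. For disjoint sets $A$ and $B$, let $D(A,B)$ be the divisor that vanishes outside $A$ and whose value at $v\in A$ is the number of edges from $v$ to $B$. It is additive in each argument, and it is nonzero exactly when $A$ and $B$ are adjacent.

For $f\colon V(G)\to\ZZ$, the divisor $\Delta(f)$ is given by $\Delta(f)(v)=\sum (f(v)-f(w))$, summed over the edges $\{v,w\}$ at $v$. Two divisors are \emph{linearly equivalent} if they differ by some $\Delta(f)$, and $\Pic(G)$ is the group of linear equivalence classes. The characteristic function of a set $B$ satisfies
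\begin{equation}\label{eq:fire}
\Delta(\chi_B)=D(B,\bar B)-D(\bar B,B)\ .
\end{equation}

\subsection{The ideals and the term order}

Let $K$ be any field, $R=K[x_v: v\in V(G)]$, and $\xb^E=\prod_v x_v^{E(v)}$. The ideal $I_G$ is the $K$-span of the binomials $\xb^E-\xb^{E'}$ with $E$ and $E'$ effective and linearly equivalent. The ring $R$ is graded by $\Div(G)$, and hence by its quotients $\Pic(G)$ and $\ZZ$. The ideal $I_G$ is homogeneous for the last two gradings.

Order the variables so that $x_w<x_v$ whenever $w$ is closer to $q$ than $v$ is. Let $<$ be the resulting degree reverse lexicographic order, and $\ini(I_G)$ the corresponding initial ideal. We use only the following property of this term order.

\begin{Lemma}\label{lem:order}
If $B\neq\emptyset$ and $q\notin B$, then $\xb^{D(\bar B,B)}<\xb^{D(B,\bar B)}$.
\end{Lemma}

\begin{proof}
The two monomials are coprime and have the same degree. A shortest path from $q$ to any vertex of $B$ first meets a vertex in the support of $D(\bar B,B)$. So the smallest variable occurring in either monomial divides $\xb^{D(\bar B,B)}$.
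\end{proof}

\subsection{Gr\"obner bases and minimal resolutions}

Let $M$ be a submodule of a free module with a monomial order, and let $\LM$ denote the leading monomial. A finite subset of $M$ is a \emph{Gr\"obner basis} if, for each nonzero $z\in M$, the leading monomial of one of its elements divides $\LM(z)$. By the division algorithm it then generates $M$. It is \emph{minimal} if no element has a leading monomial dividing that of another.

A graded free resolution is \emph{minimal} if its matrices have entries in the ideal $\mathfrak m$ generated by the variables. By Nakayama's lemma, each differential then maps a homogeneous basis bijectively onto a minimal generating set of its image. See \cite[Chapters~15 and~19]{Eisenbud}.

\section{Connected flags on graphs}\label{sec:flags}

\subsection{Flags and their orderings}

A \emph{list} is an ordered partition $L=(A_1,\dots,A_k)$ of $V(G)$ into nonempty \emph{parts}. Directing each edge between different parts from the earlier part to the later one gives a partial orientation $G(L)$. Its indegree divisor is
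\[
D(L)=\sum_{i<j}D(A_j,A_i)\ .
\]

\begin{Definition}
A \emph{$k$-flag} is a list $\Uc=(A_1,\dots,A_k)$ with $q\in A_1$. We identify it with the chain $U_1\subsetneq\dots\subsetneq U_k=V(G)$, where $U_i=A_1\cup\dots\cup A_i$. The flag is \emph{admissible} if every $A_i$ is connected, and \emph{connected} if in addition every $U_i$ is connected. Two connected flags are \emph{equivalent} if they give the same partial orientation. For $k\ge2$ we put $\Uc^{(1)}=(A_1\cup A_2,A_3,\dots,A_k)$.
\end{Definition}

The chains of flags $\Vc,\Wc,\Xc$ are written $V_i,W_i,X_i$. An admissible flag is connected exactly when every part after the first is adjacent to an earlier one. Equivalent flags have the same parts, namely the components of the spanning subgraph of undirected edges.

\medskip

Fix any total order $\prec$ on the sets containing $q$ such that $U\supsetneq U'$ implies $U\prec U'$. For distinct $k$-flags, write $\Uc\prec\Vc$ if $U_\ell\prec V_\ell$ for the largest $\ell$ with $U_\ell\ne V_\ell$. As in \cite{MS}, let $\Sf_k=\Sf_k(G,q)$ be the set of connected $k$-flags that come before all their equivalents under $\prec$.

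\begin{Definition}\label{def:order}
Let $C_k$ be the free $R$-module on all $k$-flags. The \emph{weight} of a monomial $\xb^E\Uc$ is $\xb^{E+D(\Uc)}$. We set $\xb^E\Uc>\xb^{E'}\Vc$ if the first monomial has the larger weight, or if the weights are equal and $\Uc\prec\Vc$.
\end{Definition}

This is a monomial order on $C_k$, and on $C_1=R$ it is the given one. The words \emph{larger} and \emph{largest}, applied to flags, always refer to this order. Note that among flags of equal weight the largest is the one that comes first under $\prec$.

\subsection{Swaps and winding numbers}\label{sec:swaps}

A flag can be viewed as an arrangement of its parts around an oriented circle, to be read from the part containing $q$. A \emph{swap} exchanges two parts of an admissible flag that are consecutive on the circle and are not adjacent in $G$. For example, if $A_1$ and $A_2$ are not adjacent, swapping them gives the flag $(A_1,A_3,\dots,A_k,A_2)$. The \emph{class} of an admissible flag consists of all flags obtained from it by sequences of swaps.

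A step of a walk in $G$ is a \emph{descent} for a list if it goes from a part to an earlier part. The \emph{winding number} of a closed walk is its number of descents.

\begin{Lemma}\label{lem:moves}
\leavevmode
\begin{itemize}
\item[(a)] Exchanging two consecutive nonadjacent parts of a list $L$ does not change $G(L)$.
\item[(b)] Moving the last part $B$ of a list $L$ to the front preserves all winding numbers and the image of $D(L)$ in $\Pic(G)$. If $q\notin B$, it makes $\xb^{D(L)}$ smaller.
\item[(c)] Connected flags $\Uc$ and $\Vc$ with the same winding numbers are equivalent.
\end{itemize}
In particular, the winding numbers and the image of $D(\Uc)$ in $\Pic(G)$ depend only on the class of $\Uc$.
\end{Lemma}

\begin{proof}
Part (a) is clear. The move in (b) reverses the edges between $B$ and $\bar B$, and a closed walk enters $B$ as often as it leaves. In $D(L)$ the move replaces the summand $D(B,\bar B)$ by $D(\bar B,B)$, so \eqref{eq:fire} and Lemma~\ref{lem:order} apply.

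For (c), let $h(\gamma)$ be the number of descents of a walk $\gamma$ for $\Uc$ minus the number for $\Vc$. Since $h$ is additive and vanishes on closed walks, it takes the same value on all walks from $q$ to a given vertex. As $\Uc$ is connected, one of these walks has no descent for $\Uc$, so the value is at most $0$. By symmetry it is $0$. Thus $h$ vanishes on all walks starting at $q$, and hence on every single step. This means that $G(\Uc)=G(\Vc)$.
\end{proof}

\subsection{Main properties of $\Sf_k$}

\begin{Proposition}\label{prop:largest}
For an admissible flag $\Uc=(A_1,\dots,A_k)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Uc$ is the largest flag in its class.
\item[(ii)] $\Uc$ is connected, and for all $1<i<j\le k$,
\[
\text{if $A_i$ is adjacent to none of $A_{i+1},\dots,A_j$, then $U_{j-1}\prec U_j\setminus A_i$.}\tag{$\ast$}
\]
\item[(iii)] $\Uc\in\Sf_k$.
\end{itemize}
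In particular, each class contains exactly one element of $\Sf_k$.
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii). If a part $A_i$ with $i>1$ is adjacent to no earlier part, swap it past $A_{i-1},\dots,A_1$. It becomes the last part of the flag, and the weight increases by Lemma~\ref{lem:moves}(a),(b). So every flag of largest weight in a class is connected. If $(\ast)$ fails for $i$ and $j$, swap $A_i$ past $A_{i+1},\dots,A_j$. This keeps the weight and the sets $U_j,\dots,U_k$, and replaces $U_{j-1}$ by $U_j\setminus A_i\prec U_{j-1}$. The new flag is larger, a contradiction.

(ii)$\Rightarrow$(iii). Let $\Vc\ne\Uc$ be equivalent to $\Uc$, and let $j$ be the largest index with $V_{j-1}\ne U_{j-1}$. Then $V_{j-1}=U_j\setminus A_i$ for some $1<i<j$. The part $A_i$ comes before $A_{i+1},\dots,A_j$ in $\Uc$ and after them in $\Vc$, so it is adjacent to none of them. Now $(\ast)$ gives $\Uc\prec\Vc$.

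(iii)$\Rightarrow$(i). The largest flag in the class of $\Uc$ lies in $\Sf_k$, as just shown. It is equivalent to $\Uc$ by Lemma~\ref{lem:moves}(c), so it equals $\Uc$.
\end{proof}

\begin{Lemma}\label{lem:cut}
Let $U$ and $S$ be sets containing $q$, with $U$ connected and $U\not\subseteq S$. There is a connected set $T\subseteq U\setminus\{q\}$ such that $U\setminus T$ is connected and every edge from $T$ to $U\setminus T$ starts outside $S$ and ends in $S$. In particular,
\[
D(T,U\setminus T)\le D(U\setminus S,S)\ .
\]
\end{Lemma}

\begin{proof}
Let $Q$ be the component of $U\cap S$ containing $q$, and let $T$ be any component of $U\setminus Q$. Each component of $U\setminus Q$ is adjacent to $Q$, so $U\setminus T$ is connected. An edge from $T$ to $U\setminus T$ ends in $Q\subseteq S$. It cannot start in $S$, since its starting point would then lie in $Q$.
\end{proof}

The next proposition is the source of exactness.

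\begin{Proposition}\label{prop:split}
Let $k\ge2$, and let $\Uc\prec\Vc$ be elements of $\Sf_k$ with $\Uc^{(1)}=\Vc^{(1)}$. Then there is $\Xc\in\Sf_{k+1}$ with
\[
\Xc^{(1)}=\Uc\quad\text{and}\quad D(X_2\setminus X_1,X_1)\le D(U_1\setminus V_1,V_1)\ .
\]
\end{Proposition}

\begin{proof}
Write $\Uc=(U_1,A,A_3,\dots,A_k)$ and $\Vc=(V_1,B,A_3,\dots,A_k)$. We have $U_1\prec V_1$, so $U_1\not\subseteq V_1$. Take $T$ from Lemma~\ref{lem:cut} with $U=U_1$ and $S=V_1$, and put
\[
\Xc=(U_1\setminus T,\,T,\,A,\,A_3,\dots,A_k)\ .
\]
This is a connected flag with the two displayed properties, so it remains to check $(\ast)$. For the parts after $T$, the condition is the same as in $\Uc$. For $T$ it is vacuous if $T$ is adjacent to $A$.

Suppose that $T$ is not adjacent to $A$. By Lemma~\ref{lem:cut}, every edge from $T$ to the rest of $U_2=V_1\cup B$ then goes from $B$ to $V_1$. So no such edge lies inside $V_1$ or inside $B$. Each of these two connected sets is therefore contained in $T$ or disjoint from it. Since $q\notin T$ and $T\neq\emptyset$, we get $T=B$. Condition $(\ast)$ for $T$ now asks for $U_1\prec U_2\setminus B=V_1$, which we know, and for $U_{j-1}\prec U_j\setminus B$ whenever $j\ge3$ and $B$ is adjacent to none of $A_3,\dots,A_j$. The latter is condition $(\ast)$ for $B$ in $\Vc$.
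\end{proof}

\section{Syzygies and free resolutions for $I_G$ and $\ini(I_G)$}\label{sec:syz}

\subsection{The complex of all flags}

For $k\ge2$ define $R$-linear maps $\partial_1,\dots,\partial_k\colon C_k\to C_{k-1}$ by uniting a part with its successor on the circle:
\[
\begin{aligned}
\partial_i(A_1,\dots,A_k)&=\xb^{D(A_{i+1},A_i)}\,(A_1,\dots,A_i\cup A_{i+1},\dots,A_k)\qquad(i<k)\ ,\\
\partial_k(A_1,\dots,A_k)&=\xb^{D(A_1,A_k)}\,(A_k\cup A_1,A_2,\dots,A_{k-1})\ .
\end{aligned}
\]
Put $\partial=\sum_i(-1)^{i-1}\partial_i$, and $\partial=0$ on $C_1$. This is the Hochschild boundary for the product $A\cdot B=\xb^{D(B,A)}(A\cup B)$ of disjoint sets. The product is associative because $D(\cdot,\cdot)$ is additive in each argument. Hence $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$, and $\partial^2=0$.

\begin{Lemma}\label{lem:faces}
Let $m$ and $m'$ be monomials of $C_k$, where $k\ge2$.
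\begin{itemize}
\item[(a)] The maps $\partial_i$ with $i<k$ preserve weights, and $\partial_k$ lowers them. All of them preserve the $\Pic(G)$-degree of the weight.
\item[(b)] $\partial_1m>\partial_im$ for all $i>1$.
\item[(c)] If $m>m'$, then $\partial_1m\ge\partial_1m'$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $i<k$, part (a) is clear from the definition of $D(\Uc)$. The map $\partial_k$ moves $A_k$ to the front and then unites the first two parts, so Lemma~\ref{lem:moves}(b) applies. For $i<k$ the map $\partial_i$ deletes $U_i$ from the chain, and the case $i=1$ gives (c). For $1<i<k$, the chains of $\partial_1m$ and $\partial_im$ last differ in position $i-1$, where $U_i\prec U_{i-1}$. Together with (a), this gives (b).
\end{proof}

\subsection{The subcomplex with connected parts}

\begin{Definition}
Let $F_k$ be the module of all $z\in C_k$ such that both $z$ and $\partial z$ are $R$-linear combinations of admissible flags.
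\end{Definition}

We have $F_1=R$, and $\partial F_k\subseteq F_{k-1}$ because $\partial^2=0$. For two lists with the same parts, let $\sgn(L,L')$ be the sign of the permutation taking one to the other. For $\Uc\in\Sf_k$ put
\[
[\Uc]=\sum_{\Vc\text{ in the class of }\Uc}\sgn(\Uc,\Vc)\,\Vc\ .
\]

\begin{Lemma}\label{lem:basis}
The elements $[\Uc]$ with $\Uc\in\Sf_k$ form a basis of $F_k$, and $\partial F_k\subseteq\mathfrak mF_{k-1}$.
\end{Lemma}

\begin{proof}
Let $z=\sum c_\Vc\Vc$ be a combination of admissible flags. A flag that is not admissible can arise in $\partial z$ only by uniting two nonadjacent parts $A$ and $B$, which are then the components of its only disconnected part. So it arises in exactly two ways, from flags $\Vc$ and $\Vc'$ that differ by swapping $A$ and $B$, and the monomial factor is $1$ both times. Every swap occurs in this way.

If $q\notin A\cup B$, the coefficient of this flag in $\partial z$ is $\pm(c_\Vc+c_{\Vc'})$, and $\sgn(\Vc,\Vc')=-1$. If $q\in A$, say, then $\Vc=(A,B,\dots)$ and $\Vc'=(A,\dots,B)$. The coefficient is then $c_\Vc+(-1)^{k-1}c_{\Vc'}$, and $\sgn(\Vc,\Vc')=(-1)^k$. Thus $z\in F_k$ if and only if $c_{\Vc'}=\sgn(\Vc,\Vc')\,c_\Vc$ for every swap. By Proposition~\ref{prop:largest}, this proves the first claim.

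It follows that the coefficient of $[\Wc]$ in an element of $F_{k-1}$ is the coefficient of the flag $\Wc$. In $\partial z$ this admissible flag arises only by uniting adjacent parts, so its coefficient lies in $\mathfrak m$.
\end{proof}

\begin{Example}\label{ex:path}
Let $G$ be the path with edges $\{1,2\}$ and $\{2,3\}$, and let $q=1$. The two $3$-flags form one class, and
\[
\begin{aligned}
\partial(1,2,3)&=x_2\,(12,3)-x_3\,(1,23)+(13,2)\ ,\\
\partial(1,3,2)&=x_1\,(12,3)-x_2\,(1,23)+(13,2)\ .
\end{aligned}
\]
The flag $(13,2)$ is not admissible, and it cancels in the difference. What remains is the Koszul relation between $\partial(12,3)=x_3-x_2$ and $\partial(1,23)=x_2-x_1$.
\end{Example}

By Proposition~\ref{prop:largest}, the leading monomial of $[\Uc]$ in $C_k$ is $\Uc$. We give the monomial $\xb^E[\Uc]$ of $F_k$ the same weight and the same place in the order as $\xb^E\Uc$. Leading monomials may then be computed in either module.

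\begin{Lemma}\label{lem:LM}
If $k\ge2$ and $\Uc\in\Sf_k$, then $\Uc^{(1)}\in\Sf_{k-1}$, and the leading term of $\partial[\Uc]$ is $\xb^{D(U_2\setminus U_1,U_1)}[\Uc^{(1)}]$.
\end{Lemma}

\begin{proof}
A flag $\Vc$ is determined by $\Vc^{(1)}$ and its set of parts. So Lemma~\ref{lem:faces}(c) gives $\partial_1\Uc>\partial_1\Vc$ for every other $\Vc$ in the class of $\Uc$. By Lemma~\ref{lem:faces}(b), the leading term of $\partial[\Uc]$ in $C_{k-1}$ is $\partial_1\Uc=\xb^{D(U_2\setminus U_1,U_1)}\Uc^{(1)}$. Since $\partial[\Uc]\in F_{k-1}$, the flag $\Uc^{(1)}$ is the largest in its class.
\end{proof}

Expand $\partial[\Uc]$ in the basis of $F_{k-1}$, and let $\partial^0[\Uc]$ be the sum of the terms of weight $\xb^{D(\Uc)}$. This sum includes the leading term, so the omitted terms have smaller weight. Therefore $\partial^0\partial^0[\Uc]$ is the part of weight $\xb^{D(\Uc)}$ in $\partial\partial[\Uc]=0$. Thus $\partial^0$ is a second differential on $F$, with the same leading terms as $\partial$.

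We give $[\Uc]$ the degree $D(\Uc)$. Then $\partial^0$ is homogeneous for the $\Div(G)$-grading. By Lemmas~\ref{lem:moves} and~\ref{lem:faces}(a), $\partial$ is homogeneous for the $\Pic(G)$-grading.

\subsection{Exactness and Gr\"obner bases}

\begin{Theorem}\label{thm:main}
Let $(J,d)$ be either $(I_G,\partial)$ or $(\ini(I_G),\partial^0)$.
\begin{itemize}
\item[(i)] The complex
\[
0\to F_n\xrightarrow{d}\cdots\xrightarrow{d}F_2\xrightarrow{d}F_1=R
\]
is a minimal free resolution of $R/J$, graded by $\Pic(G)$ and by $\ZZ$.
\item[(ii)] For $k\ge0$ let $\syz_k(J)=dF_{k+2}$, so that $\syz_0(J)=J$. The map
\[
\psi_k\colon\Sf_{k+2}\to\syz_k(J)\ ,\qquad \psi_k(\Uc)=d[\Uc]\ ,
\]
is injective. Its image is a minimal homogeneous Gr\"obner basis and a minimal generating set of $\syz_k(J)$, and
\[
\LM(\psi_k(\Uc))=\xb^{D(U_2\setminus U_1,U_1)}[\Uc^{(1)}]\ .
\]
\end{itemize}
\end{Theorem}

\begin{proof}
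Put $Z_1=J$, and for $k\ge2$ let $Z_k$ be the kernel of $d$ on $F_k$. Every connected $2$-flag $(\bar T,T)$ lies in $\Sf_2$ and is alone in its class. By \eqref{eq:fire},
\[
\partial(\bar T,T)=\xb^{D(T,\bar T)}-\xb^{D(\bar T,T)}\in I_G\ ,
\]
and $\partial^0(\bar T,T)$ is the leading monomial $\xb^{D(T,\bar T)}$ of this binomial. Hence $dF_{k+1}\subseteq Z_k$ for all $k\ge1$.

\medskip

\noindent{\bf Claim.} For each nonzero $z\in Z_k$ there is $\Xc\in\Sf_{k+1}$ such that $\LM(d[\Xc])$ divides $\LM(z)$.

\medskip

$\bullet$ $k\ge2$. Let $\LM(z)=\xb^E[\Uc]$. For every monomial $\xb^{E'}[\Vc]$ of $z$, the leading monomial in $C_{k-1}$ of its image under $d$ is $\partial_1(\xb^{E'}\Vc)\le\partial_1(\xb^E\Uc)$, by Lemmas~\ref{lem:LM} and~\ref{lem:faces}(c). Since $dz=0$, equality holds for some monomial $\xb^{E'}[\Vc]<\xb^E[\Uc]$. That is,
\[
\Uc^{(1)}=\Vc^{(1)}\quad\text{and}\quad E+D(U_2\setminus U_1,U_1)=E'+D(U_2\setminus V_1,V_1)\ .
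\]
The two monomials have the same weight, so $\Uc\prec\Vc$. Restricting the second equation to $U_1$ gives $E\ge D(U_1\setminus V_1,V_1)$. The flag $\Xc$ of Proposition~\ref{prop:split} is as required.

\medskip

$\bullet$ $k=1$. The nonzero elements of $I_G$ and of $\ini(I_G)$ have the same leading monomials, so we may assume that $z\in I_G$. We use the maximum principle, as in the usual proof that reduced divisors are unique \cite{BN}. Let $\LM(z)=\xb^E$. The coefficients of $z$ in each $\Pic(G)$-degree add up to zero, so there is a monomial $\xb^{E'}<\xb^E$ with $E-E'=\Delta(f)$ for some $f$.

Suppose that $f$ attains its maximum at $q$. Then $f(q)-f=\sum_t\chi_{B_t}$ for nonempty sets $B_t$ not containing $q$, and \eqref{eq:fire} gives
\[
E'+\sum_tD(\bar B_t,B_t)=E+\sum_tD(B_t,\bar B_t)\ .
\]
This is impossible, since by Lemma~\ref{lem:order} the left side gives the smaller monomial. So the set $S$ of vertices where $f$ is not maximal contains $q$. For $v\in\bar S$ we have $E(v)\ge\Delta(f)(v)\ge D(\bar S,S)(v)$. Lemma~\ref{lem:cut} with $U=V(G)$ gives a connected $2$-flag $\Xc=(\bar T,T)$ with $D(T,\bar T)\le D(\bar S,S)\le E$. The claim is proved.

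\medskip

By the claim, the elements $d[\Xc]$ with $\Xc\in\Sf_{k+1}$ form a Gr\"obner basis of $Z_k$. In particular they generate $Z_k$, so the complex resolves $R/J$. It is minimal by Lemma~\ref{lem:basis}. Hence these elements are distinct and form a minimal generating set. They also form a minimal Gr\"obner basis, since otherwise a proper subset would be a Gr\"obner basis and would generate. The leading monomials are given by Lemma~\ref{lem:LM}.
\end{proof}

\section{The differential maps}\label{sec:diff}

The resolutions above are already explicit. We now expand their differentials in the bases $[\Wc]$ and recover the formula of \cite{MS}.

\subsection{Mergeable parts}

Let $k\ge 2$, and let $A$ and $B$ be adjacent parts of $\Uc\in\Sf_k$. Rotate the list $\Uc$, if necessary, so that $A$ comes before $B$. A \emph{detour} is a subsequence $A,P_1,\dots,P_r,B$ of this list, with $r\ge1$, in which successive terms are adjacent. The ordered pair $(A,B)$ is \emph{mergeable} if there is no detour. Equivalently, the directed graph on the parts stays acyclic when $A$ and $B$ are contracted to one vertex, which is the definition in \cite[\S6.2]{MS}. Only the parts between $A$ and $B$ matter, so the choice of rotation is irrelevant.

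\begin{Lemma}\label{lem:merge}
The pair $(A,B)$ is mergeable if and only if $B$ is the successor of $A$ on the circle in some flag of the class of $\Uc$. In that case, uniting $A$ and $B$ maps the set of all such flags bijectively onto one class of admissible $(k-1)$-flags.
\end{Lemma}

\begin{proof}
Suppose that there is no detour. Among the parts between $A$ and $B$, consider those that can be reached from $A$ in the directed graph on the parts. The last of them is adjacent to no later part up to and including $B$, so it can be swapped past $B$. Repeat until none is left. The parts still between $A$ and $B$ are not adjacent to $A$, and we swap $A$ past them.

Conversely, since the parts are connected, a detour and an edge from $B$ to $A$ give a closed walk with winding number $1$. For a list beginning with $A,B$, this walk has at least two descents, one into $B$ and one into $A$. So no flag in the class of $\Uc$ is a rotation of such a list.

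For the last statement, note that two admissible flags lie in the same class if and only if they have the same winding numbers. Indeed, if they do, the largest flags in their classes are equivalent by Lemma~\ref{lem:moves}(c), and hence equal by Proposition~\ref{prop:largest}. Uniting $A$ and $B$ is a bijection from the circular arrangements in which $B$ succeeds $A$ to the circular arrangements of the coarser partition. It lowers the winding number of each closed walk by the number of its steps from $B$ to $A$. So two arrangements lie in the same class if and only if their images do.
\end{proof}

For a mergeable pair, let $\Wc=\Merge(\Uc;A,B)$ be the element of $\Sf_{k-1}$ in the class given by Lemma~\ref{lem:merge}. Following \cite[\S6.3]{MS}, put
\[
\epsilon(\Uc;A,B)=\sgn\bigl(\Uc,(A,B,L)\bigr)\,\sgn\bigl(\Wc,(A\cup B,L)\bigr)\ ,
\]
where $L$ is any ordering of the other parts. A change of $L$ multiplies both factors by the same sign.

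\subsection{The merging formula}

\begin{Theorem}\label{thm:diff}
For $k\ge2$ and $\Uc\in\Sf_k$,
\[
\partial[\Uc]=\sum_{(A,B)\text{ mergeable}}\epsilon(\Uc;A,B)\,\xb^{D(B,A)}\,[\Merge(\Uc;A,B)]\ .
\]
The same formula gives $\partial^0[\Uc]$ if we keep only the pairs in which $A$ comes before $B$ in $\Uc$.
\end{Theorem}

\begin{proof}
We must collect the terms $(-1)^{i-1}\sgn(\Uc,\Vc)\,\partial_i\Vc$ of $\partial[\Uc]$ whose flag lies in $\Sf_{k-1}$. By Lemma~\ref{lem:merge} there is exactly one for each mergeable pair $(A,B)$, and there are no others. For this term $\partial_i\Vc=\xb^{D(B,A)}\Wc$, where $\Wc=\Merge(\Uc;A,B)$. Let $L$ list the other parts in the order of $\Vc$. The signs $\sgn(\Vc,(A,B,L))$ and $\sgn(\Wc,(A\cup B,L))$ are $1$ and $(-1)^{i-1}$ if $i<k$, and they are $(-1)^{k-1}$ and $1$ if $i=k$. In both cases $\epsilon(\Uc;A,B)=(-1)^{i-1}\sgn(\Uc,\Vc)$, which proves the first formula.

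Suppose that this term has weight $\xb^{D(\Uc)}$. By Lemma~\ref{lem:faces}(a), $i<k$ and $\Vc$ has the largest weight in its class. So $\Vc$ is connected, as in the proof of Proposition~\ref{prop:largest}, and is equivalent to $\Uc$ by Lemma~\ref{lem:moves}(c). As $A$ and $B$ are adjacent and $A$ comes first in $\Vc$, it comes first in $\Uc$.

Conversely, suppose that $A$ comes before $B$ in $\Uc$. Then the swaps in the proof of Lemma~\ref{lem:merge} need no rotation and preserve $G(\Uc)$. They keep $U_1$ first, since every other part has an incoming edge. Uniting $A$ and $B$ gives a flag $\Wc'$ in the class of $\Wc$ such that $\xb^{D(B,A)}\Wc'$ has weight $\xb^{D(\Uc)}$. Since $\Wc\ge\Wc'$, the weight of $\xb^{D(B,A)}[\Wc]$ is at least $\xb^{D(\Uc)}$, and hence equal to it.
\end{proof}

The pairs $(A,B)$ and $(B,A)$ may give the same flag, as they do in Example~\ref{ex:path}. Both terms are then present in the sum.

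\begin{Remark}
In \cite{MS} the syzygy attached to $\Uc\in\Sf_k$, for $k\ge3$, is defined through a standard representation of an S-polynomial. We check that $d[\Uc]$ arises in this way, for $d=\partial$ and for $d=\partial^0$.

Suppose that two monomials $m>m'$ of $d[\Uc]$ satisfy $\LM(dm)=\LM(dm')$. Write $m=\xb^{D(B,A)}[\Wc]$, and let $\Wc'$ be the flag of $m'$. As in the proof of Theorem~\ref{thm:main}, we obtain $\Xc=(W_1\setminus T,T,\dots)\in\Sf_k$ with $\Xc^{(1)}=\Wc$ and $0\ne D(T,W_1\setminus T)\le D(B,A)$. Each edge from $T$ to $W_1\setminus T$ has exactly one end in $W'_1$, so it does not lie inside a part of $\Uc$. Hence $T$ and $W_1\setminus T$ are unions of parts of $\Uc$, which forces $T=B$ and $W_1\setminus T=A$. By Lemma~\ref{lem:merge}, $\Xc$ is in the class of $\Uc$. So $\Xc=\Uc$, and $m$ is the leading monomial of $d[\Uc]$.

Thus the other monomials of $d[\Uc]$ have images with distinct leading monomials. Since $d^2=0$, exactly one of these images cancels the leading monomial of $\xb^{D(A_2,A_1)}d[\Uc^{(1)}]$. It comes from a term of weight $\xb^{D(\Uc)}$ whose flag has the form $W_1\subsetneq U_3\subsetneq\dots\subsetneq U_k$. By Theorem~\ref{thm:diff}, its pair is $(A_2,A_3)$ if these parts are adjacent and $(A_1,A_3)$ otherwise. This flag is called $\Uc^{(2)}$ in \cite{MS}. The two monomial coefficients are supported on $A_2$ and $A_3$, so they are coprime. Hence $d(d[\Uc])=0$ is a standard representation of the S-polynomial of $d[\Uc^{(1)}]$ and $d[\Uc^{(2)}]$, and $d[\Uc]$ is the associated syzygy.
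\end{Remark}

\section{Betti numbers}\label{sec:betti}

Let $\mathsf A$ be $\ZZ$ or $\Pic(G)$, and let $\deg_{\mathsf A}(E)$ denote the image of a divisor $E$ in $\mathsf A$.

\begin{Corollary}\label{cor:betti}
For every field $K$, every $i\ge0$, and every $\mathsf j\in\mathsf A$,
\[
\beta_{i,\mathsf j}(R/I_G)=\beta_{i,\mathsf j}(R/\ini(I_G))=\bigl|\{\Uc\in\Sf_{i+1}:\ \deg_{\mathsf A}(D(\Uc))=\mathsf j\}\bigr|\ .
\]
The total Betti number $\beta_i$ counts the pairs consisting of a partition of $V(G)$ into $i+1$ connected parts and an acyclic orientation of the contracted graph whose only source is the part containing $q$.
\end{Corollary}

\begin{proof}
In both minimal resolutions of Theorem~\ref{thm:main}, the module in homological degree $i$ is $F_{i+1}$. It has one basis element of degree $\deg_{\mathsf A}(D(\Uc))$ for each $\Uc\in\Sf_{i+1}$. A connected flag gives a pair of the stated kind, and two flags give the same pair exactly when they are equivalent. Every pair arises, by listing the parts in an order compatible with the orientation.
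\end{proof}

\begin{Example}
Let $G$ be the $4$-cycle with edges $\{1,2\}$, $\{1,3\}$, $\{2,4\}$, $\{3,4\}$, and let $q=1$. There are six admissible $2$-flags and eight admissible $3$-flags, and none of them allows a swap. The six $4$-flags fall into three classes, so $F_4$ has the basis
\[
(1,2,4,3)\ ,\qquad(1,3,4,2)\ ,
\]
\[
(1,2,3,4)-(1,3,2,4)+(1,4,2,3)-(1,4,3,2)\ .
\]
The Betti numbers of $R/I_G$ and of $R/\ini(I_G)$ are $1,6,8,3$.
\end{Example}

\end{document}
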